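\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}
\begin{document}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZd}{\mathbb{Z}^{d}}
\newcommand{\RRd}{\mathbb{R}^{d}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\hF}{\hat{F}}
\newcommand{\ha}{\hat{a}}
\newcommand{\LE}{\operatorname{LE}}

\title[Ballisticity at the Critical Drift]
{Dragged Through the Thicket: Ballisticity at the Critical Drift for Polymers with Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a polymer of length $N$, modeled by simple random walk on $\ZZd$ with $d \geq 2$, which is penalized by an i.i.d.\ nonnegative potential and pulled at its free end by a drift $h$. There is a convex body of drifts such that the polymer is trapped when $h$ lies in its interior and ballistic when $h$ lies outside it. On the boundary the two behaviors have the same free energy. For the annealed system, Ioffe and Velenik showed that the ballistic one prevails there. We prove that the quenched system is also ballistic at every critical drift, for almost every environment. No moment assumption is needed, and hard obstacles are allowed. The two phases do not coexist along the chain: every segment of more than $N^{1/2+o(1)}$ monomers is stretched. Further, a polymer of length $N$ remains ballistic up to a distance of order $(\log N)^{-2/d}$ inside the trapped phase, and this order is exact when the potential has an atom at $0$.
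\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}
At a first-order transition two phases share the same free energy, and which of them is seen depends on corrections that are invisible on the exponential scale. With quenched disorder these corrections are random, and the critical point is rarely explicit, so the question can be hard to decide. We decide it here for a polymer pulled through a random medium. The polymer is a nearest-neighbor path $\gamma = (\gamma_0,\dots,\gamma_N)$ in $\ZZd$ with $\gamma_0 = 0$. The medium is an i.i.d.\ potential $\{V_x, x \in \ZZd\}$ with values in $[0,\infty]$, and the force is a vector $h \in \RRd$, called the \emph{drift}. The Gibbs weight of $\gamma$ is
\begin{equation} \label{E:weight}
  W(\gamma)\, e^{h \cdot \gamma_N}, \qquad \text{where} \quad
  W(\gamma) = \prod_{i=1}^{N} \frac{e^{-V_{\gamma_i}}}{2d}.
\end{equation}
This is known as the \emph{stretched polymer}; see \cite{IV12b} for a survey. It is also a biased random walk conditioned to survive among random traps, and a lattice model for a flux line pulled away from columnar defects \cite{HN96}.

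The phase diagram was found by Sznitman for Brownian motion among Poisson obstacles (\cite{Sz94}, \cite{Sz98}), and the lattice theory is due to Zerner \cite{Ze98}, Flury \cite{Fl07} and Mourrat \cite{Mo12}. There is a convex body $\mK$ of drifts, containing $0$ in its interior. For $h$ in the interior of $\mK$ the endpoint is at distance $o(N)$ from the origin, since the polymer does best by settling in a \emph{clearing} where the potential is small. For $h \notin \mK$ the endpoint is at distance of order $N$. For the Poisson model, Sznitman \cite{Sz95} also proved that the expected time to cross a large distance grows only linearly, so the speed jumps as $h$ crosses $\partial\mK$.

None of these results describes the polymer at a \emph{critical drift} $h \in \partial\mK$. There the large-deviation rate function for the velocity vanishes on a whole segment issuing from $0$. It is thus consistent with the exponential asymptotics that the polymer is trapped, or that it is stretched, or that a fraction of it is stretched and the rest is coiled in a clearing. For the annealed system, in which \eqref{E:weight} is replaced by its expectation, Kosygina and Mountford \cite{KM12} bounded the crossing times, and Ioffe and Velenik \cite{IV12a} proved that the polymer is ballistic at critical drifts for all $d \geq 2$. The proof in \cite{IV12a} rests on a decomposition of the path into i.i.d.\ pieces, which is not available in a fixed environment. To our knowledge the quenched problem has remained open in all dimensions $d \geq 2$, even for bounded potentials. We will show that the quenched polymer is ballistic at every critical drift, and is stretched along its entire length.

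Our starting point is an idea which Alexander \cite{Al07} used for a different purpose. Quenched disorder smooths the depinning of a directed polymer whose excursion lengths have power-law tails \cite{GT06}. Alexander showed that it does not do so when the underlying chain is transient and the finite excursions have exponential tails. One of his proofs \emph{loosens} the polymer, by giving each excursion of length $k$ an extra weight $e^{bk}$, with $b$ below the decay rate of the tails. This changes the weight of a pinned trajectory by about $e^{bN}$, but changes the normalization only by a constant factor per contact. So a pinned trajectory cannot have a small fraction of contacts.

In the present model there is no distinguished site to make contact with. We let the sites of the loop-erasure of the path play the role of contacts, and the erased loops that of excursions. The main difficulty is that, because there are arbitrarily large clearings, the loop lengths have no uniform exponential tail. Within distance $N$ of the origin one can loosen only by a rate $b_N$ of order $(\log N)^{-2/d}$. We show that this still changes the normalization by only $e^{O(b_N)}$ per contact, on average along every long self-avoiding path. The gain $b_N N$ is subexponential, so it must be compared with the corrections to the free energy at the critical drift, and we bound these by $N^{1/2+o(1)}$.

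The title suggests the heuristic. A long cord is dragged by one end through a thicket. At the critical force, the work done pays for the friction, up to an error of about $\sqrt{N}$ at most, so dragging is almost free. Leaving slack behind is not free, because the largest clearing within reach has only logarithmic volume, and storing $k$ monomers there costs at least of order $k/(\log N)^{2/d}$. So very little slack is left.

Several tools are adapted from earlier work. The control of crossing times by lattice animals is due to Sznitman \cite{Sz95}, and our covering argument is that of \cite{CGGK93}. The passage from concentration to a rate of convergence goes back to Kesten \cite{Ke93} and Alexander \cite{Al97} in first-passage percolation. For random potentials, estimates of this type appear under stronger hypotheses in \cite{Sz96} and \cite{So14}. We prove the versions we need.

\section{Results}
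Throughout, $d \geq 2$, $|x|$ is the $\ell^\infty$ norm, and $\Lambda_N = \{x \in \ZZd: |x| \leq N\}$. Probability and expectation for the potential are written $P^V$ and $\langle \cdot \rangle^V$. We assume
\begin{equation} \label{E:assume}
  \operatorname{ess\,inf} V_0 = 0, \qquad P^V(V_0 > 0) > 0, \qquad P^V(V_0 < \infty) > p_c,
\end{equation}
where $p_c$ is the threshold for site percolation on $\ZZd$. The first condition is only a normalization, as adding a constant to the potential leaves the Gibbs measure unchanged. Let $\Omega_0$ be the event that $0$ belongs to the infinite cluster of $\{x: V_x < \infty\}$. On $\Omega_0$, the weights \eqref{E:weight} define a partition function $Z_N(h)>0$ and a Gibbs measure $\mu_N^h$, under which the polymer is denoted $(X_0,\dots,X_N)$. Positive constants $c,C$ depend only on $d$ and the law of $V_0$, and may change from line to line.

We next define $\mK$. All paths are nearest-neighbor, $|\gamma|$ is the number of steps of $\gamma$, and $W(\gamma)$ is defined by \eqref{E:weight} for paths of any length and starting point. Let $F(x,y) \in [0,1]$ be the total weight $\sum W(\gamma)$ of the paths from $x$ which end on first reaching $y$, so that $F(x,x) = 1$. Let $a(x,y) = -\log F(x,y)$. Since $V \geq 0$, the strong Markov property of simple random walk gives
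\begin{equation} \label{E:triangle}
  a(x,z) \leq a(x,y) + a(y,z).
\end{equation}
Fix a large constant $J$, as in Lemma \ref{L:perc} below, and let $\mC$ be the infinite cluster of $\{x: V_x \leq J\}$. Let $x^*$ be the site of $\mC$ closest to $x$, with ties broken by the lexicographic order of $x^*-x$. The function
\[
  A(x) = \langle a(0^*,x^*) \rangle^V
\]
is subadditive by \eqref{E:triangle}, so $\alpha(x) = \lim_k A(kx)/k$ exists and extends to a positively homogeneous convex function on $\RRd$. We will see that
\begin{equation} \label{E:alphabounds}
  c|x| \leq \alpha(x) \leq A(x) \leq C|x|, \qquad x \in \ZZd.
\end{equation}
The function $\alpha$ is the quenched Lyapunov norm of \cite{Ze98} and \cite{Mo12}, and
\[
  \mK = \{ h \in \RRd: h \cdot x \leq \alpha(x) \text{ for all } x \in \RRd \}.
\]
By \eqref{E:alphabounds}, $\mK$ is compact with $0$ in its interior, so every drift has the form $th$ with $t \geq 0$ and $h \in \partial\mK$. Our proofs use only the definition just given; Corollary \ref{C:order} confirms that it describes the transition.

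\begin{theorem} \label{T:main}
Assume \eqref{E:assume}. There exist $v,c,C>0$ such that for almost every environment in $\Omega_0$, for all sufficiently large $N$ and all $h \in \partial\mK$,
\begin{itemize}
\item[(i)] $|\log Z_N(h)| \leq C\sqrt{N}(\log N)^{11}$;
\item[(ii)] whenever $0 \leq i < j \leq N$ and $j-i \geq \sqrt{N}(\log N)^{13}$,
\[
  \mu_N^h\big( h \cdot (X_j - X_i) < v(j-i) \big) \leq \exp\left( -\frac{c(j-i)}{(\log N)^{2/d}} \right).
\]
\end{itemize}
In particular $\mu_N^h(h \cdot X_N \geq vN) \to 1$, so the quenched polymer is ballistic at every critical drift.
\end{theorem}

The bound in (ii) can be summed over all pairs $i,j$. Thus with probability tending to $1$ all long segments are stretched at once, and a stretched stem attached to a macroscopic coil does not occur. The powers of $\log N$ in (i) and in the condition on $j-i$ are not optimal. We do not prove that $X_N/N$ converges. Even for $h \notin \mK$, the usual route to a limiting velocity requires differentiability of the quenched free energy, which is not known in general.

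For a polymer of finite length, the transition in fact takes place slightly inside $\mK$.

\begin{theorem} \label{T:window}
Assume \eqref{E:assume}. There exist $v,c,C>0$ such that the following hold for almost every environment in $\Omega_0$ and all $h \in \partial\mK$.
\begin{itemize}
\item[(i)] For all large $N$ and all $t \geq 1 - c(\log N)^{-2/d}$,
\[
  \mu_N^{th}( h \cdot X_N < vN ) \leq \exp\left( -cN(\log N)^{-2/d} \right).
\]
\item[(ii)] For fixed $t \in [0,1)$ and $\epsilon>0$ we have $\mu_N^{th}(|X_N| \geq \epsilon N) \to 0$.
\item[(iii)] If $P^V(V_0 = 0) > 0$, then for all large $N$ and all $t \in [0,1)$,
\[
  \mu_N^{th}\left( |X_N| \geq \frac{CN}{(1-t)(\log N)^{2/d}} \right) \leq \exp\left( -N(\log N)^{-2/d} \right).
\]
\end{itemize}
\end{theorem}

Statement (ii) is the known description of the trapped phase, included for completeness. When there is an atom at $0$, (i) and (iii) show that the polymer is ballistic if $(1-t)(\log N)^{2/d}$ is small, and is not if this quantity tends to infinity. This case includes Bernoulli obstacles, soft or hard.

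Call a drift $h$ \emph{ballistic} if $\mu_N^h(|X_N| \geq \epsilon N) \to 1$ for some $\epsilon>0$, and let $f(h) = \liminf_N N^{-1} \log Z_N(h)$.

\begin{corollary} \label{C:order}
Assume \eqref{E:assume}. For almost every environment in $\Omega_0$, the set of ballistic drifts is exactly the complement of the interior of $\mK$; in particular it is closed. The transition is first order in every direction: for $h \in \partial\mK$ we have $f(th) = 0$ for $0 \leq t \leq 1$, and $f(th) \geq v(t-1)$ for $t \geq 1$.
\end{corollary}

The last statement is a lattice counterpart, without moment assumptions, of the jump obtained in \cite{Sz95}.

\section{Proofs}
We begin with two preliminary lemmas, on percolation and on survival probabilities. The loosening argument is Lemma \ref{L:loosen}. Lemmas \ref{L:conc} and \ref{L:rate} control the corrections to the free energy, and the theorems follow from these three.

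We use two standard facts about supercritical site percolation (\cite{AP96}, \cite{PP96}; the proofs for bonds and sites are the same). First, with probability tending to $1$ as $\ell \to \infty$, the box $\Lambda_\ell$ contains an open path of diameter at least $\ell$, and any two open paths of diameter at least $\ell$ in $\Lambda_{3\ell}$ are connected within $\Lambda_{4\ell}$. Second, for suitable $C$, the probability that $x$ and $y$ are connected, but not by a path of at most $C|x-y|$ steps, decays exponentially in $|x-y|$. An argument like the one for (c) below is used in \cite{GMPT17}.

\begin{lemma} \label{L:perc}
If $J$ is large enough then $P^V(V_0 \leq J) > p_c$, and for all $r \geq 1$ and $x,y \in \ZZd$ each of the following events has probability at most $Ce^{-cr}$:
\begin{itemize}
\item[(a)] $|0^*| > r$;
\item[(b)] $x,y \in \mC$, but no path in $\mC$ of at most $C|x-y|+r$ steps joins them;
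\item[(c)] some path from $0$ of diameter at least $r$ lies in $\{z: V_z<\infty\} \setminus \mC$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard the sites with finite potential as open. Call $z$ \emph{good} if the event in the first fact occurs for the boxes centered at $\ell z$, and every open site in $\ell z + \Lambda_{4\ell}$ has potential at most $J$. Choosing first $\ell$ and then $J$, we can make the probability of being good as close to $1$ as we wish. Goodness has a range of dependence not depending on $\ell$. By \cite{LSS97} and a Peierls argument, there is then an infinite connected set $\mG$ of good sites such that the diameter of the component of $0$ in $\ZZd \setminus \mG$ has an exponential tail.

For neighboring good sites $z,z'$, the long open paths in $\ell z + \Lambda_\ell$ and $\ell z' + \Lambda_\ell$ are joined through sites with potential at most $J$. Hence for $z \in \mG$, every open path of diameter at least $\ell$ in $\ell z + \Lambda_{3\ell}$ lies in $\mC$. This gives (a). It also shows that an open path of diameter greater than $6\ell$ which avoids $\mC$ can meet no box $\ell z + \Lambda_\ell$ with $z \in \mG$, which gives (c). For (b), use (a) to find a site of $\mC$ whose distances to $x$ and to $y$ are both of order $|x-y| + \epsilon r$, with $\epsilon$ a small constant. Then apply the second fact, for $\{z: V_z \leq J\}$, with a union bound over the position of this site.
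\end{proof}

Following a self-avoiding path in $\mC$ costs at most $J + \log 2d$ per step. So (a) and (b) give
\begin{equation} \label{E:second}
  \langle a(x^*,y^*)^2 \rangle^V \leq C|x-y|^2.
\end{equation}
Let $\varphi = \langle e^{-V_0} \rangle^V \in (0,1)$. If $\gamma$ visits at least $k$ distinct sites after time $0$, then
\begin{equation} \label{E:annealed}
  \langle W(\gamma) \rangle^V \leq \varphi^k (2d)^{-|\gamma|}.
\end{equation}
Hence $\langle F(x,y) \rangle^V \leq \varphi^{|x-y|}$. With (a), Markov's inequality and a union bound, this shows that $a(0^*,x^*) \geq c|x|$ with probability tending to $1$ as $|x| \to \infty$. Together with \eqref{E:second} and subadditivity, this proves \eqref{E:alphabounds}. We will often use the bound
\begin{equation} \label{E:fixedtime}
  \sum_{\gamma: x \to y,\ |\gamma| = t} W(\gamma) \leq F(x,y) \qquad \text{for all } t \geq 0,
\end{equation}
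which comes from cutting $\gamma$ at its first visit to $y$.

Fix $\kappa \in (0,1]$ and $q>0$ with $P^V(V_0 \geq \kappa) \geq 2q$. For $R$ a power of $2$, an \emph{$R$-cube} is a set $Rz + \{0,\dots,R-1\}^d$ with $z \in \ZZd$. It is \emph{dense} if at least $qR^d$ of its sites have potential at least $\kappa$. A given $R$-cube fails to be dense with probability at most $e^{-cR^d}$. With $S$ a simple random walk from $z$, let
\[
  s_t(z) = E_z \exp\left( -\sum_{i=1}^t (V_{S_i} \wedge 1) \right).
\]
This bounds the total weight of the $t$-step paths from $z$, for the potential $V$ and also for $V \wedge M$ with $M \geq 1$.

\begin{lemma} \label{L:survive}
There exists $c_1>0$ such that if every $R$-cube meeting $z + \Lambda_t$ is dense, then $s_t(z) \leq 2e^{-c_1 t/R^2}$.
\end{lemma}

\begin{proof}
Let $k = dR^2$. For $x,y$ in the same $R$-cube, the local central limit theorem gives $P_x(S_k = y) + P_x(S_{k+1} = y) \geq cR^{-d}$. So if the cube is dense, then $s_{k+1}(x) \leq 1-c'$ for a constant $c' \in (0,1/2]$. Now apply the Markov property at the multiples of $k+1$.
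\end{proof}

Let $R_N$ be the least power of $2$ exceeding $C_0(\log N)^{1/d}$. We take $C_0$ so large that the event
\begin{itemize}
\item[(G1)] every $R_N$-cube meeting $\Lambda_{N^2}$ is dense
\end{itemize}
has probability at least $1 - N^{-4}$ for large $N$. The loosening rate is
\[
  b_N = \frac{c_1}{2R_N^2} \geq c(\log N)^{-2/d}.
\]
Under (G1) we have
\begin{equation} \label{E:survive}
  s_t(z) \leq 2e^{-2b_N t} \qquad \text{whenever } z + \Lambda_t \subset \Lambda_{N^2}.
\end{equation}
Write $\LE(\gamma)$ for the chronological loop-erasure of $\gamma$.

\begin{lemma} \label{L:loosen}
There exists $\theta \in (0,1)$ such that almost surely, for all large $N$, all $x \in \Lambda_N$, $y \in \ZZd$ and $\sqrt{N} \log N \leq t \leq N$,
\[
  \sum_{\substack{\gamma: x \to y,\ |\gamma| = t \\ |\LE(\gamma)| \leq \theta t}} W(\gamma)
    \leq (N+1)^2 e^{-b_N t/2} F(x,y).
\]
\end{lemma}

\begin{proof}
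By the Borel--Cantelli lemma we may assume (G1). Write $b = b_N$ and
\[
  \tau(z) = \sum_{k=1}^N k e^{bk} s_k(z).
\]
We claim that there is a constant $C_1 \geq 1$ such that almost surely, for large $N$ and all integers $m \in [\sqrt{N},N]$, every self-avoiding path $\eta$ starting in $\Lambda_N$ with $|\eta| \leq m$ satisfies
\begin{equation} \label{E:animal}
  \sum_{z \in \eta} (1 + \tau(z)) \leq C_1 m.
\end{equation}

Say $z$ is \emph{$R$-exposed} if some $R$-cube meeting $z + \Lambda_{R^3}$ is not dense. Let $\rho(z)$ be the largest power of two $R \leq R_N$ for which $z$ is $R$-exposed, or $1$ if there is none. Let $z \in \Lambda_{2N}$ and $\rho(z)^3 < k \leq N$, and let $R$ be the least power of $2$ with $R^3 \geq k$. Then $\rho(z) < R < 2k^{1/3}$. Using Lemma \ref{L:survive} if $R \leq R_N$, and \eqref{E:survive} if $R > R_N$, we obtain
\[
  s_k(z) \leq 2e^{-c_1 k/R^2} \leq 2e^{-c_1 k^{1/3}/4}.
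\]
For all $k \leq N$, \eqref{E:survive} gives $e^{bk}s_k(z) \leq (2s_k(z))^{1/2}$. Hence $\tau(z) \leq C\rho(z)^6$. To prove \eqref{E:animal} it is therefore enough to show that for each power of two $R \leq R_N$,
\begin{equation} \label{E:exposed}
  \#\{ z \in \eta: z \text{ is $R$-exposed} \} \leq CmR^{-7}.
\end{equation}

Let $L = R^{3d+7}$ and $n = \lceil m/L \rceil$. Since $L$ is at most a power of $\log N$, we have $N^{1/3} \leq n \leq 2m/L$ for large $N$. For $0 \leq i \leq n$ let $x_i \in L\ZZd$ be obtained by rounding down the coordinates of $\eta_{iL \wedge |\eta|}$. Given $\eta_0$, there are at most $3^{dn}$ possible sequences $(x_i)$. Any $R$-cube which exposes a site of $\eta$ lies in $\bigcup_i (x_i + \Lambda_{4L})$. For a fixed sequence, let $Y$ be the number of $R$-cubes in this union which are not dense. Distinct $R$-cubes are independent, so
\[
  \langle e^Y \rangle^V \leq \exp\left( (e-1)(n+1)(9L)^d e^{-cR^d} \right) \leq e^{Cn},
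\]
with $C$ not depending on $R$. Thus, for a larger $C$, the probability that $Y > Cn$ for some sequence is at most $e^{-n}$. This bound is summable over $\eta_0$, $m$, $R$ and $N$. Each cube exposes at most $(3R^3)^d$ sites, so almost surely for large $N$ the left side of \eqref{E:exposed} is at most $CR^{3d}m/L = CmR^{-7}$. This proves the claim.

Now let $\theta = 1/(2C_1)$ and $m = \lfloor \theta t \rfloor$. The paths $\gamma$ with $\LE(\gamma) = \eta$ correspond bijectively to sequences $\omega_0,\dots,\omega_{|\eta|}$, where $\omega_i$ is a possibly trivial loop at $\eta_i$ avoiding $\eta_0,\dots,\eta_{i-1}$. Under this correspondence
\[
  W(\gamma) = W(\eta) \prod_i W(\omega_i), \qquad |\gamma| = |\eta| + \sum_i |\omega_i|.
\]
Define the loosened loop weights
\[
  g_i(\lambda) = \sum_{\omega_i:\, |\omega_i| \leq N} e^{\lambda|\omega_i|} W(\omega_i).
\]
We have $g_i(0) \geq 1$, and $g_i(b) - g_i(0) \leq b\tau(\eta_i)$ because $e^{bk} - 1 \leq bke^{bk}$. Hence $g_i(b) \leq g_i(0)e^{b\tau(\eta_i)}$. Multiplying and dividing by $e^{bt}$, and then using \eqref{E:animal}, we see that the sum in the lemma is at most
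\[
  e^{-bt} \sum_{\substack{\eta: x \to y \\ |\eta| \leq m}} e^{b|\eta|} W(\eta) \prod_i g_i(b)
  \leq e^{-bt + bC_1 m} \sum_{\substack{\eta: x \to y \\ |\eta| \leq m}} W(\eta) \prod_i g_i(0),
\]
where $\eta$ ranges over self-avoiding paths. The last sum is the total weight of a set of paths from $x$ to $y$ with fewer than $(N+1)^2$ steps. By \eqref{E:fixedtime} it is at most $(N+1)^2F(x,y)$. Since $C_1 m \leq t/2$, the lemma follows.
\end{proof}

We turn to the fluctuations of the crossing cost. Let
\[
  D_N = \sqrt{N}(\log N)^{11}, \qquad M = (\log N)^5, \qquad r = (\log N)^2.
\]
Define $W_N$, $F_N$ and $a_N$ like $W$, $F$ and $a$, but with the potential $V \wedge M$. Then $a_N \leq a$, and $a_N$ satisfies \eqref{E:triangle}. By Lemma \ref{L:perc}, for large $N$ the following hold together with (G1), with probability at least $1 - 2N^{-4}$:
\begin{itemize}
\item[(G2)] $|x - x^*| \leq r$ for all $x \in \Lambda_{N^2}$;
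\item[(G3)] any $x,y \in \mC \cap \Lambda_{N^2}$ are joined in $\mC$ by a path of at most $C(|x-y|+r)$ steps;
\item[(G4)] every path in $\{z: V_z < \infty\} \setminus \mC$ starting in $\Lambda_{N^2}$ has diameter less than $r$.
\end{itemize}

\begin{lemma} \label{L:conc}
For large $N$ there is an event $\mH_N$ of probability at least $1 - 3N^{-4}$ on which (G1)--(G4) hold and, for all $x,y \in \Lambda_N$,
\[
  |a_N(x,y) - A(y-x)| \leq D_N, \qquad |a(x^*,y^*) - A(y-x)| \leq D_N.
\]
\end{lemma}

\begin{proof}
Let $T = \lfloor N(\log N)^7 \rfloor$. Let $\hF(x,y)$ be the contribution to $F_N(x,y)$ from paths of at most $T$ steps, and let $\ha = -\log \hF$. Following a shortest lattice path shows that
\begin{equation} \label{E:straight}
  a_N(x,y) \leq \ha(x,y) \leq 2dM|x-y| \qquad \text{for } x,y \in \Lambda_{2N}.
\end{equation}
We assume (G1)--(G4) in the first two steps.

\emph{Step 1: the cutoff in time.} For $x,y \in \Lambda_{2N}$, \eqref{E:survive} gives
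\[
  F_N(x,y) - \hF(x,y) \leq s_T(x) \leq 2e^{-2b_N T}.
\]
Since $b_N T \geq cN(\log N)^6$ is much larger than $MN$, \eqref{E:straight} then shows that
\begin{equation} \label{E:cutoff}
  \hF(x,y) \leq F_N(x,y) \leq 2\hF(x,y).
\end{equation}

\emph{Step 2: the cutoff in the potential.} Let $x,y \in \Lambda_N$. A path contributing to $\hF(x^*,y^*)$ stays in $\Lambda_{2T} \subset \Lambda_{N^2}$. Cut it into excursions at its visits to $\mC$, and call an excursion \emph{heavy} if it visits a site with potential greater than $M$. On the other excursions $W_N = W$.

Consider a heavy excursion from $p$ to $p'$, making $k \geq 1$ visits to such sites. At most $k$ of its vertices have infinite potential, so (G4) gives $|p-p'| \leq (k+1)(r+2)$. Therefore
\[
  k \geq \frac12 + \frac{|p-p'|}{4(r+2)}.
\]
By (G3) we have $F(p,p') \geq e^{-C(|p-p'|+r)}$. Since $M/r \to \infty$, it follows that $e^{-Mk} \leq e^{-M/4}F(p,p')$ for large $N$. The simple random walk probabilities of the excursions from $p$ sum to at most $1$. So the total $W_N$-weight of the heavy excursions from $p$ to $p'$ is at most $e^{-M/4}F(p,p')$.

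Before, between and after the heavy excursions there are stretches on which $W_N = W$. By \eqref{E:fixedtime}, those from a given $p'$ to a given $p''$ have total weight at most $(T+1)F(p',p'')$. We sum over the number $j$ of heavy excursions and over their endpoints. By \eqref{E:triangle}, each resulting product of values of $F$ is at most $F(x^*,y^*)$. Thus
\[
  \hF(x^*,y^*) \leq \sum_{j \geq 0} (T+1)^{j+1} \left( |\Lambda_{2T}|^2 e^{-M/4} \right)^j F(x^*,y^*)
  \leq 2(T+1)F(x^*,y^*).
\]
With \eqref{E:cutoff} and $a_N \leq a$, this gives $|a(x^*,y^*) - a_N(x^*,y^*)| \leq C\log N$. Also $|a_N(x^*,y^*) - a_N(x,y)| \leq CMr$, by (G2), \eqref{E:straight} and the triangle inequality. Hence
\begin{equation} \label{E:three}
  |a_N(x,y) - \ha(x,y)| + |a(x^*,y^*) - \ha(x,y)| \leq C(\log N)^7.
\end{equation}

\emph{Step 3: concentration.} Fix $x,y \in \Lambda_N$ and write $\ha = \ha(x,y)$. Both $\ha$ and (G1) depend on finitely many sites. Let $\nu$ be the probability measure proportional to $W_N$ on the paths contributing to $\hF(x,y)$. Let $w_z$ be the $\nu$-mean number of visits to $z$ after time $0$, so that $\sum_z w_z \leq T$. For any other potential $V'$, Jensen's inequality gives
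\begin{equation} \label{E:jensen}
  \ha(V') \leq \ha(V) + M \sum_{z:\, V'_z \neq V_z} w_z,
\end{equation}
where $w$ is computed in the potential $V$.

Suppose $V$ satisfies (G1). Deleting the loop between the first and last visits to $z$ produces another contributing path, and the original path is determined by this path and the loop. So the $\nu$-probability that the loop has length $k \geq 1$ is at most $s_k(z)$. By \eqref{E:survive},
\[
  w_z \leq 1 + \sum_{k=1}^T k s_k(z) \leq CR_N^4 \leq C(\log N)^2.
\]
Consequently $M\|w\|_2 \leq B$, where $B = C\sqrt{N}(\log N)^{19/2}$.

We use Talagrand's inequality (\cite{Ta95}, Theorem 4.1.1) in the following form. Let $E,E'$ be events in a finite product of probability spaces. Suppose that for each $V \in E$ there is a nonnegative vector $w$ with $\|w\|_2 \leq 1$ such that $\sum_{z: V'_z \neq V_z} w_z \geq s$ for all $V' \in E'$. Then $P(E)P(E') \leq e^{-s^2/4}$. By \eqref{E:jensen} we obtain, for all real $u$ and $s>0$,
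\[
  P^V\big( \ha \leq u,\ \text{(G1)} \big)\, P^V( \ha \geq u + Bs ) \leq e^{-s^2/4}.
\]
Let $u(x,y)$ be a median of $\ha(x,y)$. Taking $s = \log N$, first with $u = u(x,y)$ and then with $u = u(x,y) - Bs$, gives
\[
  P^V\big( |\ha(x,y) - u(x,y)| \geq D_N/4,\ \text{(G1)} \big) \leq 6e^{-(\log N)^2/4}
\]
for large $N$.

Let $\mH_N$ be the event that (G1)--(G4) hold and $|\ha(x,y) - u(x,y)| < D_N/4$ for all $x,y \in \Lambda_N$. It has the required probability. On $\mH_N$, \eqref{E:three} shows that $a_N(x,y)$ and $a(x^*,y^*)$ are both within $D_N/3$ of $u(x,y)$. Finally, $u(x,y) \leq CMN$ by \eqref{E:straight}, and $\langle a(x^*,y^*) \rangle^V = A(y-x)$. So \eqref{E:second} and the Cauchy--Schwarz inequality on $\mH_N^c$ give $|A(y-x) - u(x,y)| \leq D_N/2$. The lemma follows.
\end{proof}

For $h \in \mK$, \eqref{E:alphabounds} gives $A(y) - h \cdot y \geq 0$ for all $y$. The next lemma is where we use the fact that $h$ lies on the boundary.

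\begin{lemma} \label{L:rate}
For all large $L$ and all $h \in \partial\mK$,
\[
  \Delta(L) := \min_{|y| = L} \big( A(y) - h \cdot y \big) \leq CD_L.
\]
\end{lemma}

\begin{proof}
Since $h \in \partial\mK$, there is a nonzero $x \in \RRd$ with $h \cdot x = \alpha(x)$. Hence for every $\epsilon>0$ there is a nonzero $z \in \ZZd$ with $A(z) - h \cdot z \leq \epsilon|z|$. Taking $y$ within distance $|z|$ of a multiple of $z$ and using subadditivity, we get $\Delta(L) \leq \epsilon L + C|z|$. Thus $\Delta(L)/L \to 0$.

Let $N = 2L$, fix any environment in $\mH_N$, and let $|y| = 2L$. A path from $0$ to $y$ has a first point $z$ with $|z| = L$. Since $|y-z| \geq L$, it then has a first subsequent point $z'$ with $|z'-z| = L$. Therefore
\[
  F_N(0,y) \leq \sum_{|z| = L}\ \sum_{|z'-z| = L} F_N(0,z) F_N(z,z') F_N(z',y).
\]
All these points lie in $\Lambda_N$. Multiplying by $e^{h \cdot y}$ and applying Lemma \ref{L:conc} to each factor gives
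\[
  \exp\big( -A(y) + h \cdot y - D_N \big) \leq |\Lambda_L|^2 \exp\big( -2\Delta(L) + 3D_N \big).
\]
Hence $\Delta(2L) \geq 2\Delta(L) - 5D_{2L}$ for all $L$ beyond a constant not depending on $h$. Iterating,
\[
  \frac{\Delta(L)}{L} \leq \frac{\Delta(2^k L)}{2^k L} + 5\sum_{i=1}^k \frac{D_{2^i L}}{2^i L}
  \leq \frac{\Delta(2^k L)}{2^k L} + \frac{CD_L}{L},
\]
and we let $k \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\theta$ be as in Lemma \ref{L:loosen}, and let $v = \theta|\log \varphi|/4$. A path with $|\LE(\gamma)| > \theta t$ visits more than $\theta t$ distinct sites after time $0$. So by \eqref{E:annealed}, Markov's inequality and the Borel--Cantelli lemma, almost surely for large $N$,
\begin{equation} \label{E:longLE}
  \sum_{\substack{\gamma:\, \gamma_0 = x,\ |\gamma| = t \\ |\LE(\gamma)| > \theta t}} W(\gamma)
  \leq \varphi^{\theta t/2} = e^{-2vt}
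  \qquad \text{for all } x \in \Lambda_N,\ \sqrt{N} \leq t \leq N.
\end{equation}
Fix an environment in $\Omega_0$ for which \eqref{E:longLE}, the conclusion of Lemma \ref{L:loosen} and the event $\mH_N$ all hold for all large $N$. None of these conditions involves $h$. Let $h \in \partial\mK$. From $\mH_{3N}$ and $a \geq a_{3N}$ we have
\begin{equation} \label{E:free}
  F(x,y)\, e^{h \cdot (y-x)} \leq e^{D_{3N}} \qquad \text{for all } x,y \in \Lambda_{3N}.
\end{equation}
With \eqref{E:fixedtime} this gives
\begin{equation} \label{E:anysegment}
  \sum_{\gamma:\, \gamma_0 = x,\ |\gamma| = t} W(\gamma)\, e^{h \cdot (\gamma_t - x)} \leq e^{CD_N}
  \qquad \text{for all } x \in \Lambda_N,\ t \leq N,
\end{equation}
which contains the upper bound in (i).

For the lower bound, use Lemma \ref{L:rate} to choose $y$ with $|y| = 2N$ and $A(y) - h \cdot y \leq CD_N$. On $\Omega_0$ the sites $0$ and $0^*$ lie in the unique infinite cluster of $\{z: V_z<\infty\}$, so $a(0,0^*) < \infty$. By \eqref{E:triangle}, Lemma \ref{L:conc} and (G2), for large $N$,
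\[
  F(0,y^*)\, e^{h \cdot y^*} \geq e^{-CD_N}.
\]
Since $N < |y^*| \leq 3N$, every path from $0$ to $y^*$ has more than $N$ steps. Cutting it at time $N$ and applying \eqref{E:free} to the remainder, we obtain
\[
  F(0,y^*)\, e^{h \cdot y^*}
  \leq \sum_{\gamma:\, \gamma_0 = 0,\ |\gamma| = N} W(\gamma) e^{h \cdot \gamma_N}
    F(\gamma_N,y^*) e^{h \cdot (y^* - \gamma_N)}
  \leq Z_N(h)\, e^{D_{3N}}.
\]
Thus $Z_N(h) \geq e^{-CD_N}$, and (i) is proved.

For (ii), let $t = j-i$ and $x \in \Lambda_N$. Consider the $t$-step paths from $x$ with $h \cdot (\gamma_t - x) < vt$, each weighted by $W(\gamma)e^{h \cdot (\gamma_t - x)}$. By \eqref{E:longLE}, those with $|\LE(\gamma)| > \theta t$ have total weight at most $e^{-vt}$. By Lemma \ref{L:loosen} and \eqref{E:free}, summed over the endpoint, the others have total weight at most $e^{CD_N - b_N t/2}$. We apply these bounds to the segment of the polymer from $i$ to $j$, and \eqref{E:anysegment} to the segments before and after it. Dividing by $Z_N(h)$ and using (i) gives
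\[
  \mu_N^h\big( h \cdot (X_j - X_i) < vt \big) \leq e^{CD_N} \left( e^{-vt} + e^{-b_N t/2} \right).
\]
Now $b_N \to 0$, and $b_N t \geq c\sqrt{N}(\log N)^{12} = cD_N \log N$. So for large $N$ the right side is at most $e^{-b_N t/4}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:window}]
The measure $\mu_N^{th}$ is obtained from $\mu_N^h$ by weighting with $e^{(t-1)h \cdot X_N}$. For $t \geq 1$ this weight is increasing in $h \cdot X_N$, so it can only decrease the probability that $h \cdot X_N < vN$. For $t<1$ it multiplies the probability of any event by at most $e^{C(1-t)N}$, since $\mK$ is bounded. So (i) follows from Theorem \ref{T:main}(ii) with $i=0$ and $j=N$, after decreasing $c$.

Now let $0 \leq t \leq 1$. We have $th \cdot x - A(x) \leq -(1-t)\alpha(x) \leq -c(1-t)|x|$. Hence on $\mH_N$, by \eqref{E:fixedtime}, for all $s \geq 0$,
\begin{equation} \label{E:subcrit}
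  Z_N(th)\, \mu_N^{th}(|X_N| \geq s) \leq |\Lambda_N| \exp\big( -c(1-t)s + D_N \big).
\end{equation}
It remains to bound $Z_N(th)$ below, which we do by the usual strategy of settling in a clearing. Recall that simple random walk from $0$ stays in $\Lambda_R$ for $N$ steps with probability at least $\cos^N(\pi/(2R+2)) \geq e^{-CN/R^2}$, for $R \geq 1$.

Let $\delta>0$ and $R \geq 1$. By \eqref{E:assume}, the Harris--FKG inequality and ergodicity, there is almost surely a site $u \in \mC$ with $V \leq \delta$ throughout $u + \Lambda_R$. On $\Omega_0$ the polymer can reach $u$ at a finite cost and then stay in this box. Hence $f(th) \geq -\delta - C/R^2$. As $\delta$ and $R$ are arbitrary,
\begin{equation} \label{E:nonneg}
  f(th) \geq 0.
\end{equation}
Together with \eqref{E:subcrit} for $s = \epsilon N$, this proves (ii).

For (iii), let $R = \lfloor c(\log N)^{1/d} \rfloor$, with $c$ so small that $P^V(V_0 = 0)^{|\Lambda_R|} \geq N^{-1/4}$ for large $N$. Consider the event that $V = 0$ on $u + \Lambda_R$ and that $u$ is joined to distance $\lceil r \rceil$ by a path of sites with potential at most $J$. By the Harris--FKG inequality it has probability at least $cN^{-1/4}$, and it depends only on the potential in $u + \Lambda_{r+1}$. There are at least $\sqrt{N}$ disjoint such boxes in $\Lambda_{\sqrt{N}}$. So almost surely, for large $N$, the event occurs for some $u \in \Lambda_{\sqrt{N}}$.

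By (G4) this $u$ lies in $\mC$. By (G3), on $\Omega_0$ the polymer can reach $u$, by way of $0^*$, in at most $C\sqrt{N}$ steps and at a cost of at most $C\sqrt{N}$. Keeping it in $u + \Lambda_R$ thereafter gives
\[
  Z_N(th) \geq \exp\big( -CN(\log N)^{-2/d} \big),
\]
uniformly in $t \in [0,1]$ and $h \in \partial\mK$. Combining this with \eqref{E:subcrit} proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:order}]
Since $\mK$ is bounded, $h \cdot X_N \geq vN$ implies $|X_N| \geq cN$. So by Theorem \ref{T:window}(i) and (ii), the drift $th$ is ballistic if and only if $t \geq 1$. For $t \leq 1$, \eqref{E:nonneg} and \eqref{E:subcrit} with $s=0$ give $f(th) = 0$. For $t \geq 1$ we have
\[
  Z_N(th) \geq Z_N(h)\, \mu_N^h(h \cdot X_N \geq vN)\, e^{(t-1)vN},
\]
so Theorem \ref{T:main} gives $f(th) \geq v(t-1)$.
\end{proof}

\end{document}
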